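\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{H}_{\rm gr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\overline{T}}
\newcommand{\SL}{{\rm SL}(2,\R)}
\newcommand{\PSL}{{\rm PSL}(2,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}

\title{Schottky components}
\author{Claude}
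\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We answer the ``group vs monoid question'' of Avila, Bochi and Yoccoz by determining the components of the locus of uniformly hyperbolic $N$-tuples in $\SL$ on which exponential growth passes from the generated monoid to the generated group. We list these components, and show that finitely many of them generate the others under positive substitutions if and only if $N\le 3$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a question raised by A. Avila, J. Bochi and J.-C. Yoccoz in \cite{ABY}. A tuple $(A_1,\dots,A_N)$ of matrices in $\SL$ is \emph{uniformly hyperbolic} if the norms of products of the $A_i$ grow exponentially with their length. These tuples form an open set $\cH$, first studied in \cite{Y}, which has infinitely many connected components. On some components a much stronger property holds automatically: all reduced words in the $A_i$ \emph{and their inverses} grow exponentially. We call them \emph{Schottky components}. For $N=2$ they are exactly the components whose tuples have no common strictly invariant interval \cite{ABY}. Their characterization for $N\ge 3$ is singled out at the end of the introduction of \cite{ABY} as the ``group vs monoid question'', and is left there for future work. Later papers on $\cH$, such as \cite{JS} and \cite{Ch} (see also the survey \cite{CJ}), deal with its boundary and its complement. To our knowledge the question has remained open for every $N\geq 3$.

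We answer it here for all $N$. A uniformly hyperbolic tuple has an unstable limit set $K^u$ and a stable limit set $K^s$, which are disjoint compact subsets of the circle $\PP$. Let $q$ be the number of components of $\PP\setminus K^s$ which meet $K^u$, and let $r_i$ be the number of those which meet $A_iK^u$. These integers are constant on each component of $\cH$. We prove that a component is a Schottky component if and only if
\[
q=r_1+\dots+r_N .
\]
Every other component contains tuples which generate a non-discrete group, and tuples which satisfy a non-trivial group relation.

The answer for $N=2$ comes from an explicit description of \emph{all} the components of $\cH$. No such description is available for $N\ge 3$, where the components can accumulate on one another \cite{ABY}. We identify the Schottky components directly, as the Teichm\"uller spaces of those marked surfaces whose boundary curves are positive words or inverses of positive words. The tools are the cores and the boundary theorem of \cite{ABY}, together with classical facts about Fuchsian groups.

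The text has three parts.

Section 2 proves the criterion, and deduces that Schottky components have the same simple topology as in the case $N=2$. Section 3 lists them by means of pairs of permutations. For $N=2$, it is shown in \cite{ABY} that they all arise from $8$ of them by elementary substitutions. We prove that the same is true for $N=3$, with $96$ in place of $8$, and that no finite number suffices for $N\ge4$. Section 4 answers the question over an arbitrary transitive subshift of finite type.

\section{The rank criterion}\label{sec:criterion}

This section characterizes the Schottky components. The argument combines two known results, which are stated precisely below:

\begin{enumerate}
\item A component of $\cH$ can only be left through a parabolic \emph{positive} word, or through a connection between the fixed points of two positive words (Theorem \ref{thm:ABY});
\item Any boundary geodesic of a hyperbolic surface can be shrunk to a cusp, independently of the others (fact (F2)).
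\end{enumerate}

Together they show that a boundary curve whose word involves exponents of both signs can be shrunk to a cusp without leaving $\cH$. What remains is to recognize, from the limit sets alone, the surfaces which have no such curve.

\begin{notations}
Throughout the paper $N\ge 2$.
\begin{enumerate}
\item $G$ is the group $\PSL$, acting on the oriented circle $\PP$. A hyperbolic element $B$ has an attracting fixed point $u(B)$ and a repelling fixed point $s(B)$.
\item $F$ is the free group on the letters $a_1,\dots,a_N$, and $|w|$ is the length of the reduced word $w$. A non-empty word, finite or infinite, is \emph{positive} if it only involves $a_1,\dots,a_N$, and \emph{negative} if it only involves their inverses.
\item For $A=(A_1,\dots,A_N)\in G^N$, the homomorphism $F\to G$ sending $a_i$ to $A_i$ is written $\rho_A:w\mapsto A_w$.
\end{enumerate}
\end{notations}

\begin{definition}
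\begin{enumerate}[(a)]
\item The \emph{hyperbolic locus} $\cH$ is the set of $A\in G^N$ for which there are $c>0$ and $\kappa>1$ such that
\begin{equation}\label{eq:growth}
\|A_w\|\ge c\,\kappa^{|w|}
\end{equation}
for all positive $w\in F$. The set $\cG\subset\cH$ is defined by asking for \eqref{eq:growth} for all $w\in F$.
\item A \emph{Schottky component} is a connected component of $\cH$ which is contained in $\cG$.
\item The \emph{elliptic locus} $\cE$ is the set of $A$ such that $A_w$ is elliptic for some positive $w$.
\end{enumerate}
\end{definition}

\begin{remarks}\label{rem:limit}
\begin{enumerate}[(a)]
\item Working in $G$ rather than in $\SL$ loses nothing. The traces of the $A_i$ do not vanish on the closure of $\cH$. Hence each component lifts to exactly $2^N$ homeomorphic components in $\SL^N$, distinguished by the signs of these traces.
\item For $A\in\cH$, let $K^u$ and $K^s$ be the closures of the sets of points $u(A_w)$ and $s(A_w)$ respectively, for $w$ positive. They are the sets of unstable and of stable directions of the associated cocycle over the full shift. As such they depend continuously on $A$ for the Hausdorff distance. By \cite[\S2]{ABY} they are disjoint, and
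\[
K^u=\bigcup_i A_iK^u,\qquad K^s=\bigcup_i A_i^{-1}K^s .
\]
\item The \emph{unstable core} $U$ of \cite{ABY} is the union, over the components $J$ of $\PP\setminus K^s$ which meet $K^u$, of the convex hulls of $K^u\cap J$ in $J$. The \emph{stable core} $S$ is defined symmetrically. The two cores are disjoint finite unions of closed arcs, possibly reduced to points, and their components alternate around the circle.
\end{enumerate}
\end{remarks}

For disjoint non-empty compact sets $K,L\subset\PP$, let $\alt(K,L)$ be the largest $n$ for which there are cyclically ordered points $x_1,y_1,\dots,x_n,y_n$ with $x_j\in K$ and $y_j\in L$. This number is finite and symmetric in $K$ and $L$. It is the number of components of $\PP\setminus L$ which meet $K$. It is also half the number of components of $\PP\setminus(K\cup L)$ with one endpoint in each set.

\begin{definition}
The \emph{rank} and the \emph{partial ranks} of a tuple $A\in\cH$ are
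\[
q=\alt(K^u,K^s),\qquad r_i=\alt(A_iK^u,K^s)=\alt(K^u,A_i^{-1}K^s).
\]
We write $U_i$ for the union of the components of $U$ which meet $A_iK^u$, and $S_i$ for the union of the components of $S$ which meet $A_i^{-1}K^s$.
\end{definition}

\begin{lemma}\label{lem:rank}
The integers $q,r_1,\dots,r_N$ are constant on each component of $\cH$. One has $q\le r_1+\dots+r_N$, with equality if and only if the $U_i$ are pairwise disjoint, and also if and only if the $S_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $K$ and $L$ are at distance greater than $4\varepsilon$, and that $K',L'$ are within Hausdorff distance $\varepsilon$ of $K,L$. In an alternating sequence for either pair, consecutive points are more than $2\varepsilon$ apart. Moving each point by at most $\varepsilon$ therefore gives an alternating sequence for the other pair. So $\alt$ is locally constant, and the first assertion follows from Remarks \ref{rem:limit} (b).

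The core $U$ has $q$ components. It is the union of the $U_i$, and $U_i$ consists of $r_i$ of these components. The same holds for $S$ and the $S_i$, whence the other assertions.
\end{proof}

\begin{example}
If the $A_i$ have a common strictly invariant interval, then $q=r_1=\dots=r_N=1$ and the inequality is strict. Suppose instead that $N=2$, that $u(A_1),s(A_1),u(A_2),s(A_2)$ are cyclically ordered, and that both matrices are strongly contracting. Then $q=2$ and $r_1=r_2=1$, so equality holds. For the triple $(A_1,A_2,A_2)$ the inequality is strict again.
\end{example}

We now introduce the surfaces which will account for the case of equality.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{marked surface} is a compact connected oriented surface $X$ with an isomorphism $F\cong\pi_1(X)$, given up to conjugation. Marked surfaces are identified when they differ by an orientation-preserving homeomorphism compatible with the markings. The \emph{boundary classes} of $X$ are the conjugacy classes in $F$ of its oriented boundary curves.
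\item $\bT(X)\subset G^N$ is the set of $A$ such that $\rho_A$ is the holonomy of a complete hyperbolic structure on the interior of $X$, compatible with the orientation. The subset $T(X)$ corresponds to the structures without cusps.
\item $X$ is \emph{directed} if each of its boundary classes contains a positive or a negative word. The positive words lying in boundary classes are then its \emph{left words}, and those whose inverses lie in boundary classes are its \emph{right words}. Both are regarded as cyclic words.
\end{enumerate}
\end{definition}

We shall use the following classical facts. Where no reference is given, see \cite{Be} for Fuchsian groups and \cite{Ab,FM} for Teichm\"uller spaces.

\begin{enumerate}[(F1)]
\item The set $\cD$ of those $A$ for which $\rho_A$ is injective with discrete image is closed in $G^N$ \cite{Chu,Jo}. It is the disjoint union of the $\bT(X)$, and $\cG$ is the union of the $T(X)$. For $A\in\bT(X)$, the element $A_w$ is parabolic exactly when $w$ is conjugate to a non-zero power of the boundary class of a cusp.
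\item If $X$ has $b$ boundary curves, Fenchel--Nielsen coordinates give a homeomorphism $\bT(X)\cong G\times[0,\infty)^b\times\R^{3N-3-b}$. The middle coordinates are the boundary lengths, with $0$ standing for a cusp. In particular $T(X)$ is connected, open in $G^N$ and dense in $\bT(X)$.
\item A marked surface is determined by its boundary classes (Dehn--Nielsen, see \cite[Ch.~8]{FM}). These classes are not proper powers. Since $N\geq2$, the classes of two different boundary curves are neither equal nor inverse to each other.
\item Let $A\in T(X)$, and let $\partial F$ be the space of infinite reduced words. There is an equivariant homeomorphism $\xi$ from $\partial F$ onto the limit set $\Lambda\subset\PP$ of $\rho_A(F)$, which respects attracting fixed points. The \emph{gaps} of $\Lambda$, that is, the components of $\PP\setminus\Lambda$, correspond bijectively to the elements of the boundary classes. The endpoints of a gap are the two fixed points of the corresponding element, and the attracting one lies on the same side for all gaps.
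\item Lift the $A_i$ to the universal cover of $G$, and let $e_X(A)$ be the sum of the translation numbers of the boundary classes of $X$, a full turn of $\PP$ counting as $1$. The function $e_X$ does not depend on the lifts and is continuous on $G^N$. With a suitable convention for its sign, $\bT(X)=e_X^{-1}(N-1)$ (\cite{Go88} and \cite[Theorems 3 and 12]{BIW}). In particular $\bT(X)$ is closed.
\end{enumerate}

The result of Avila, Bochi and Yoccoz that we need reads as follows.

\begin{theorem}[{\cite[Theorem 4.1]{ABY}}]\label{thm:ABY}
Let $A$ belong to the boundary of a component of $\cH$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item $|\tr A_x|=2$ for some positive word $x$;
\item there are positive words $x,y$ with $A_x,A_y$ hyperbolic, and a positive or empty word $z$, such that $A_z\,u(A_x)=s(A_y)$.
\end{enumerate}
\end{theorem}

We can now state our main result.

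\begin{theorem}\label{thm:main}
For a connected component $H$ of $\cH$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $H$ is a Schottky component;
\item $\rho_A$ has discrete image for every $A\in H$;
\item $\rho_A$ is injective for every $A\in H$;
\item $q=r_1+\dots+r_N$;
\item $H=T(X)$ for a directed surface $X$.
\end{enumerate}
Moreover, $X\mapsto T(X)$ is a bijection from the directed surfaces onto the Schottky components. On $T(X)$, the partial rank $r_i$ is the number of occurrences of $a_i$ in the left words of $X$, and also in its right words.
\end{theorem}

\begin{remark}
Condition (iv) involves only positive words, and can be tested at any one point of $H$. In contrast, it is not enough for (i) that one point of $H$ lie in $\cG$. Strongly contracting matrices with distinct fixed points and a common strictly invariant interval give a point of $\cG$ at which $q=1$.
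\end{remark}

\begin{proof}
We first establish four lemmas, and then go through the implications. The first lemma is an elementary real analogue of Sullivan's theorem on structurally stable Kleinian groups \cite{Su}.

\begin{lemma}\label{lem:stable}
Let $O\subset G^N$ be open. If $\rho_A$ has discrete image for all $A\in O$, or if $\rho_A$ is injective for all $A\in O$, then $O\subset\cG$.
\end{lemma}

\begin{proof}
For $w\ne1$, the analytic function $(\tr A_w)^2$ equals $4$ at the trivial tuple and exceeds $4$ on $\cG$. As $G^N$ is connected, it is constant on no open set. If $A_w$ were elliptic at some point of $O$, it would therefore be elliptic of finite order at some nearby points, and elliptic of infinite order at others. The former contradicts injectivity and the latter discreteness. So, under either hypothesis, no $A_w$ is elliptic anywhere on $O$.

By Baire's theorem, there is a dense subset of $O$ on which all the $A_w$ with $w\neq1$ are hyperbolic. There $\rho_A$ is injective, and its image is a non-elementary group without elliptic elements, hence discrete \cite[\S8.3]{Be}. Since $\cD$ is closed, $O\subset\cD$.

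Let $A\in O$, say $A\in\bT(X)$, and let $w$ represent a boundary class of $X$. We claim that the map $B\mapsto B_w$ is open at $A$. If $X$ has at least two boundary curves, then $w$ belongs to a basis of $F$ and the claim is clear. Otherwise $w=[c_1,c_2]\cdots[c_{N-1},c_N]$ in a suitable basis, and the map is a submersion at every representation with trivial centralizer \cite[\S3]{Go84}. Now every parabolic element is a limit of elliptic ones, so $A_w$ cannot be parabolic. Thus $A\in T(X)$.
\end{proof}

\begin{lemma}\label{lem:pingpong}
If $A\in\cH$ satisfies $q=r_1+\dots+r_N$, then $\rho_A$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rank}, the $2N$ non-empty sets $U_i$ and $S_i$ partition $U\cup S$. We claim that
\begin{equation}\label{eq:pingpong}
A_i\big((U\cup S)\setminus S_i\big)\subset U_i,\qquad A_i^{-1}\big((U\cup S)\setminus U_i\big)\subset S_i .
\end{equation}
Let $p\in(U\cup S)\setminus S_i$. If $p\in U$, let $I$ be the component of $U$ containing $p$. If $p\in S$, let $I$ be the closure of the component of $\PP\setminus K^u$ containing $p$; this is an arc because $q\ge2$. In the second case, $I\cap K^s$ lies in the component of $S$ containing $p$, which is not part of $S_i$. So in both cases $I$ is a closed arc which contains $p$, has its endpoints in $K^u$ and misses $A_i^{-1}K^s$.

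The arc $A_iI$ then has its endpoints in $A_iK^u$ and misses $K^s$. Hence it lies in a component of $U$ which meets $A_iK^u$. This proves the first inclusion, and the second is symmetric.

Put $Z(a_i)=U_i$ and $Z(a_i^{-1})=S_i$. Given a non-empty reduced word $w=x_1\cdots x_n$, choose $y\in\{a_1^{\pm1},\dots,a_N^{\pm1}\}$ different from $x_1$ and from $x_n^{-1}$. By \eqref{eq:pingpong}, $A_w$ maps $Z(y)$ into $Z(x_1)$, which is disjoint from $Z(y)$. So $A_w\ne1$.
\end{proof}

\begin{lemma}\label{lem:pinch}
Let $X$ be a marked surface, and let $H$ be the component of $\cH$ containing the connected set $T(X)$. If $X$ is directed then $H=T(X)$. If not, then $H\not\subset\cG$.
\end{lemma}

\begin{proof}
Suppose that $X$ is directed. At a point of $\bT(X)\setminus T(X)$ some positive word is parabolic, and its powers violate \eqref{eq:growth}. Hence $T(X)=\bT(X)\cap\cH$. By (F2) and (F5) this set is open and closed in $\cH$, so it equals $H$.

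Suppose now that the boundary class of an element $w$ contains neither a positive nor a negative word. By (F2) there is $A\in\bT(X)$ whose only cusp is $w$, and $A$ lies in the closure of $H$. We show that neither alternative of Theorem \ref{thm:ABY} holds at $A$.

In case (i), $A_x$ is not the identity because $\rho_A$ is injective. So it is parabolic, and $x$ is conjugate to a non-zero power of $w$. But the cyclically reduced form of such a power has exponents of both signs, whereas $x$ is positive.

In case (ii), the hyperbolic elements $A_{zxz^{-1}}$ and $A_{y^{-1}}$ have the same attracting fixed point. The stabilizer of this point in the discrete group $\rho_A(F)$ is cyclic. Therefore $zx^mz^{-1}=y^{-n}$ in $F$ for some $m,n\geq1$. This is absurd, since the sum of the exponents is positive on the left and negative on the right.

It follows that $A$ is not on the boundary of $H$, so that $A\in H$. Since $A_w$ is parabolic, $A\notin\cG$.
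\end{proof}

\begin{lemma}\label{lem:count}
Let $X$ be directed and let $A\in T(X)$. Then $q=r_1+\dots+r_N$, and $a_i$ occurs exactly $r_i$ times in the left words of $X$, and exactly $r_i$ times in its right words.
\end{lemma}

\begin{proof}
By (F4), $K^u$ and $K^s$ are the images under $\xi$ of the positive and of the negative infinite words. Colour the point $\xi(\omega)$ by the first symbol of $\omega$. This partitions $\Lambda$ into $2N$ compact sets. Let $\Lambda_i$ be the set with colour $a_i$, so that $A_iK^u=K^u\cap\Lambda_i$. Call a gap \emph{mixed} if its endpoints have different colours. We make two observations.

\begin{enumerate}[(a)]
\item \emph{A closed arc which contains two points of different colours contains the closure of a mixed gap.} Indeed, the points of the arc having the first colour, and those having any other colour, form two disjoint non-empty compact sets. A pair of points realizing their distance along the arc bounds a mixed gap.
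\item \emph{A mixed gap has one endpoint in $K^u$ and the other in $K^s$.} Indeed, its endpoints are the ends of the axis, in the Cayley tree of $F$, of an element $w$ of a boundary class. These ends begin with different symbols exactly when the axis passes through $1$, that is, when $w$ is cyclically reduced. Since $X$ is directed, $w$ is then positive or negative, and the ends are $www\cdots$ and $w^{-1}w^{-1}w^{-1}\cdots$.
\end{enumerate}

A component of $U$ is a closed arc which misses $K^s$. By (a) and (b), it contains points of only one colour. So the $U_i$ are pairwise disjoint, and $q=r_1+\dots+r_N$ by Lemma \ref{lem:rank}.

Let $n_i$ be the number of gaps with exactly one endpoint in $\Lambda_i$, so that $n_i=2\alt(\Lambda_i,\Lambda\setminus\Lambda_i)$. The inclusions $A_iK^u\subset\Lambda_i$ and $K^s\subset\Lambda\setminus\Lambda_i$ give $2r_i\le n_i$. By (b), each of these gaps joins $A_iK^u$ to $K^s$, which gives $2r_i\ge n_i$. The proof of (b) and (F3) show that these gaps correspond bijectively to the occurrences of $a_i$ in the left and right words together. Finally, the boundary classes add up to zero in homology, so half of these occurrences are in left words and half are in right words.
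\end{proof}

We return to the conditions of the theorem.

\begin{enumerate}
\item Condition (i) implies (ii) and (iii) by (F1). Each of these implies (i) by Lemma \ref{lem:stable}, since $H$ is open.
\item Condition (iv) implies (iii) by Lemmas \ref{lem:rank} and \ref{lem:pingpong}.
\item If (i) holds, then $H$ meets some $T(X)$, and hence contains it. By Lemma \ref{lem:pinch}, $X$ is directed and $H=T(X)$. So (i) implies (v).
\item Condition (v) implies (iv) by Lemma \ref{lem:count}.
\end{enumerate}

Every directed surface gives a component by Lemma \ref{lem:pinch}, and different surfaces give different components by (F1). The value of $r_i$ was found in Lemma \ref{lem:count}.
\end{proof}

The regularity properties proved in \cite{ABY} for $N=2$ persist for all Schottky components. In particular, Questions 8 and 9 of \cite{ABY}, on the homotopy type of a component and on whether it is determined by its combinatorics, have for them the same answers as for $N=2$. Here the \emph{combinatorics} of a tuple is the cyclically ordered set of the components of $U$ and $S$, together with the maps induced by the $A_i$ on the former and by the $A_i^{-1}$ on the latter.

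\begin{corollary}
\begin{enumerate}[(a)]
\item Every Schottky component $H$ is homeomorphic to $S^1\times\R^{3N-1}$.
\item Its closure has a neighbourhood $V$ with $V\setminus\overline H\subset\cE$ and $V\cap\cH=H$. Thus other components neither touch $\overline H$ nor accumulate on it.
\item A compact subset of $G^N$ meets only finitely many Schottky components.
\item A component of $\cH$ with the same combinatorics as $H$ is equal to $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from (F2).

For any marked surface $X$, let $V_X$ be the open set where $|e_X-(N-1)|<1$. If $A\in V_X$ and no boundary class of $X$ is elliptic at $A$, then $e_X(A)$ is an integer, so that $A\in\bT(X)$. When $X$ is directed this proves (b), since $\bT(X)\cap\cH=T(X)$. For arbitrary $X$ it shows that $V_X\cap\cD=\bT(X)$. The $V_X$ and the complement of $\cD$ thus form an open cover of $G^N$, each member of which meets at most one Schottky component. This proves (c).

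For (d), note that the combinatorics determines $q$ and the $r_i$, so the second component is also a Schottky component. By (F3), it is enough to recover the left and right words from the combinatorics.

Let $I\subset U_i$ be a component of $U$, and let $(p,p')$ be the component of $\PP\setminus(U\cup S)$ which follows it. Then $p\in A_iK^u$. The arc $A_i^{-1}(p,p')$ misses $K^u$, and runs from a point of $K^u$ to a point of $K^s$. So $A_i^{-1}p$ is the last point of the component $I'$ of $U$ which precedes the component of $S$ containing $A_i^{-1}p'$. Both $i$ and $I'$ are determined by $I$ and the combinatorics. Iterating, we recover the infinite word $\xi^{-1}(p)$.

By observations (a) and (b) in the proof of Lemma \ref{lem:count}, the components of $\PP\setminus(U\cup S)$ are exactly the mixed gaps. By (F4), the periods of the infinite words just found are therefore all the words of one kind, left or right. The first points of the components of $U$ give the words of the other kind in the same way.
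\end{proof}

\section{The directed surfaces}\label{sec:list}

Theorem \ref{thm:main} reduces the enumeration of the Schottky components to that of the directed surfaces, which we carry out in this section. The graphs that appear are embedded so that incoming and outgoing edges alternate around each vertex. Such embeddings go back to Tutte \cite{Tu}. The way in which we extract a graph from a surface is the transversality argument of Culler \cite{Cu}.

\begin{definition}
\begin{enumerate}[(a)]
\item A \emph{diagram} consists of a finite set $E$, two permutations $\sigma,\tau$ of $E$ which generate a transitive group, and a labelling $\lambda:E\to\{a_1,\dots,a_N\}$.
\item Its \emph{graph} $\Gamma$ has one oriented edge for each $e\in E$, the head of $e$ being identified with the tails of $\sigma e$ and of $\tau e$. This graph is connected, and its vertices correspond to the cycles of $\sigma^{-1}\tau$.
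\item The labelling defines a map from $\Gamma$ to the rose $R$ with petals $a_1,\dots,a_N$. The diagram is \emph{admissible} if this map induces an isomorphism $\pi_1(\Gamma)\to F$.
\end{enumerate}
\end{definition}

\begin{remarks}\label{rem:diagram}
\begin{enumerate}[(a)]
\item A \emph{fold} identifies two edges which have the same label and the same tail, or the same label and the same head. By \cite{St}, the map $\pi_1(\Gamma)\to F$ is onto exactly when successive folds turn $\Gamma$ into $R$. Since $F$ is Hopfian, the diagram is admissible exactly when, in addition, $\sigma^{-1}\tau$ has $|E|-N+1$ cycles. In that case each of the folds is a homotopy equivalence, and so identifies two different vertices.
\item Take one circle for each cycle of $\sigma$ and one for each cycle of $\tau$, and map it to the corresponding closed path in $\Gamma$. The mapping cylinder is a surface, because each edge is covered twice and the link of each vertex is a circle. Each edge is covered once by a $\sigma$-circle and once by a $\tau$-circle. We can therefore orient the surface so that its boundary runs forwards along the former and backwards along the latter.

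If the diagram is admissible, we obtain in this way a directed surface. Its left words are read along the cycles of $\sigma$, and its right words along those of $\tau$.
\end{enumerate}
\end{remarks}

\begin{theorem}\label{thm:diagram}
Every admissible diagram defines a Schottky component of rank $|E|$, and every Schottky component arises in this way. Two admissible diagrams define the same component if and only if they have the same left words and the same right words.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:main} and (F3), we only have to show that every directed surface $X$ comes from an admissible diagram.

Choose a map $f:X\to R$ which induces the marking and spells a cyclically reduced word along each boundary curve. We may assume that $f$ is transverse to the set $M$ of midpoints of the petals, so that $f^{-1}(M)$ consists of circles and of properly embedded arcs. As $f$ is injective on fundamental groups, each circle bounds a disc. As $\pi_2(R)=0$, the circles can be removed by homotopies supported near these discs.

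Cut $X$ along the remaining arcs. The fundamental group of each piece injects into $\pi_1(X)$, and it has trivial image in $F$ because $R\setminus M$ is contractible. So each piece is a disc, and $X$ is a thickening of the graph $\Gamma$ dual to the arcs. The map $f$ orients and labels the edges of $\Gamma$, and the resulting map $\Gamma\to R$ induces the marking.

The oriented boundary of $X$ runs along each edge twice, once in each direction. Since $X$ is directed, each boundary curve runs either always forwards or always backwards. So every edge $e$ is passed once by a forward curve and once by a backward curve. Let $\sigma e$ be the edge which follows $e$ on the first curve, and let $\tau e$ be the edge which precedes $e$ on the second. Then $\Gamma$ is the graph of the resulting diagram, and $X$, being the mapping cylinder of $\partial X\to\Gamma$, is its surface.
\end{proof}

\begin{example}\label{ex:basic}
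Every Schottky component has rank at least $N$, since $r_i\ge1$. We call it \emph{basic} if its rank is $N$. The labelling is then a bijection, and the diagram is admissible exactly when $\sigma^{-1}\tau$ is an $N$-cycle. The words determine $\sigma$ and $\tau$, so there are $N!\,(N-1)!$ basic components in $G^N$. In $\SL^N$ this makes $8$ for $N=2$, namely the free components of \cite{ABY}, and $96$ for $N=3$.

Write the left words before a bar and the right words after it. Up to renaming the letters and exchanging the two sides, the basic components are
\[
(a,\,b\mid ab)
\]
for $N=2$, and
\[
(a,\,b,\,c\mid abc),\qquad (ab,\,c\mid a,\,bc),\qquad (abc\mid acb)
\]
for $N=3$. The corresponding surfaces are a pair of pants, two four-holed spheres and a two-holed torus.
\end{example}

\begin{definition}
An automorphism $\varphi$ of $F$ is \emph{positive} if all the words $\varphi(a_i)$ are positive. It is an \emph{elementary substitution} if it sends one letter $a_i$ to $a_ia_j$ or to $a_ja_i$, with $j\ne i$, and fixes the other letters.
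\end{definition}

For any automorphism $\varphi$, let $\varphi X$ be the marked surface whose boundary classes are the images under $\varphi$ of those of $X$. Then $T(\varphi X)$ is the preimage of $T(X)$ under the diffeomorphism $A\mapsto(A_{\varphi(a_1)},\dots,A_{\varphi(a_N)})$ of $G^N$. If $\varphi$ is positive and $X$ is directed, then $\varphi X$ is directed. So the positive automorphisms act on the set of Schottky components.

The case $N=2$ of the next theorem is in \cite{ABY}. The case $N=3$ may be compared with the decomposition, up to conjugation, of the invertible substitutions on three letters in \cite{TWZ}, which we do not use.

\begin{theorem}\label{thm:generation}
\begin{enumerate}[(a)]
\item If $N\le3$, every Schottky component is obtained from a basic one by a sequence of elementary substitutions.
\item If $N\ge4$, infinitely many Schottky components cannot be obtained from any Schottky component by a positive automorphism other than a permutation of the letters. In particular, no finite set of Schottky components generates all the others under positive automorphisms.
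\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X$ be a directed surface of rank $q>N$. By induction on the rank, it suffices to write $X=\varphi X'$ with $\varphi$ elementary and $X'$ directed of smaller rank. Successors and predecessors of letters will refer to the left and right words of $X$, read cyclically.

Suppose that some letter $x$ is always followed by the same letter $y$. If $y=x$, then every word containing $x$ is a power of $x$. As $x$ occurs both in a left word and in a right word, this contradicts (F3). So $y\ne x$. Let $\varphi$ be the substitution $x\mapsto xy$. Applying $\varphi^{-1}$ to the words of $X$ deletes the $y$ after each $x$. Hence $X'=\varphi^{-1}X$ is directed and has smaller rank. The same argument applies if some letter is always preceded by the same letter.

It remains to exclude that every letter has two different successors and two different predecessors. Assume that this is so, and take an admissible diagram for $X$. Its graph has $q-N+1\ge2$ vertices. Fold it to the rose, and let $\Gamma'$ be the graph reached just before the last fold. It has two vertices $u,v$ and $N+1$ edges. One label, say $a$, is carried by two edges, and every other label by exactly one. The words of $X$ are read along directed closed paths of $\Gamma'$, and these paths cover $\Gamma'$.

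Our assumption is symmetric under reversal of all the arrows. So we may suppose that the two edges labelled $a$ have the same tail $u$. Their heads are then $u$ and $v$. The second of these edges lies on a directed closed path, so there is an edge from $v$ to $u$, with a label $c\ne a$.

Since $c$ has two successors, some edge with tail $u$ carries a third label $b$. For $N=2$ this is already a contradiction, and for $N=3$ we have now listed all the edges. Since $c$ has two predecessors, the edge labelled $b$ has head $v$. But the only edge with tail $v$ is labelled $c$. Thus $b$ has a single successor, a contradiction.

\smallskip
(b) Name the letters $a,b,c,d,z_1,\dots,z_k$, where $k=N-4$, and fix $n\ge1$. On the set $\{x,p,b,c,d,z_1,\dots,z_k\}$ consider the permutations
\[
\sigma=(x)(p\ c\ b\ d)(z_1)\cdots(z_k),\qquad \tau=(x\ p\ d\ b\ c\ z_1\cdots z_k).
\]
Then $\sigma^{-1}\tau=(x\ d\ c\ z_1\cdots z_k)(p\ b)$, so the graph has two vertices $u,v$. The edges $x$ and $z_j$ are loops at $u$, the edges $p,b$ go from $u$ to $v$, and the edges $c,d$ go from $v$ to $u$. The fundamental group at $u$ is free on $x$, $pc$, $pd$, $bc$ and the $z_j$.

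Subdivide $x$ and label it by the word $a(bc)^n$. Label $p$ by $a$, and every other edge by its own name. The above basis is sent to
\[
a(bc)^n,\quad ac,\quad ad,\quad bc,\quad z_1,\ \dots,\ z_k .
\]
These $N$ elements generate $F$, so the diagram is admissible. It defines a directed surface $X_n$ of rank $2n+N+1$, with words
\[
\big(\,a(bc)^n,\ acbd,\ z_1,\ \dots,\ z_k\ \big|\ W\,\big),\qquad W=a(bc)^n\,adbc\,z_1\cdots z_k .
\]

Suppose that $X_n=\varphi X'$, with $X'$ directed and $\varphi$ positive, and put $y_i=\varphi(a_i)$. Each of the cyclic words of $X_n$ is then a concatenation of the $y_i$. In particular every $z_j$ is one of the $y_i$. Every letter occurs in the right word of $X'$, by Theorem \ref{thm:main}, so every $y_i$ is used in $W$.

The cyclic word $W$ contains none of $ac$, $bd$, $da$. The cyclic word $acbd$ must therefore split as $a\cdot c\cdot b\cdot d$ or as $a\cdot cb\cdot d$. In the first case $\varphi$ permutes the letters.

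In the second case, let $h:F\to\Z$ be the exponent sum of $b$ minus that of $c$. It vanishes on $a$, $cb$, $d$ and the $z_j$, which are $N-1$ of the $y_i$. So it does not vanish on the remaining one. Since that one is used in $W$, we get $h(W)\ne0$. But $h(W)=0$, so the second case does not occur.
\end{proof}

\section{The locus $\cH_\Sigma$}\label{sec:subshift}

The theory of \cite{ABY} also covers products which obey a Markov rule. The hypothesis of growth then concerns fewer words, and one may again ask on which components it forces growth on the whole group. We show that no new components have this property, and we identify those which keep it.

Let $\Sigma$ be a transitive subshift of finite type on the symbols $1,\dots,N$, given by a set of allowed transitions $i\to j$.

\begin{definition}
\begin{enumerate}[(a)]
\item A positive word $a_{i_k}\cdots a_{i_1}$ is \emph{allowed} if $i_1\to i_2\to\dots\to i_k$. It is a \emph{$\Sigma$-cycle} if moreover $i_k\to i_1$.
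\item $\cH_\Sigma\subset G^N$ is the set of tuples which satisfy an estimate \eqref{eq:growth} for all allowed words. It is open and contains $\cH$.
\end{enumerate}
\end{definition}

Theorem \ref{thm:ABY} is proved in \cite{ABY} for the components of $\cH_\Sigma$, with the more precise conclusion that $x$ and $y$ are $\Sigma$-cycles.

\begin{theorem}
The components of $\cH_\Sigma$ contained in $\cG$ are exactly the sets $T(X)$, where $X$ is a directed surface whose left and right words are all $\Sigma$-cycles. Every other component of $\cH_\Sigma$ contains a tuple $A$ such that $\rho_A$ is not injective, and a tuple $A'$ such that $\rho_{A'}$ has non-discrete image.
\end{theorem}

\begin{proof}
A component contained in $\cG$ contains some $T(X)$, by (F1) and (F2). So let $X$ be a marked surface, and let $H$ be the component of $\cH_\Sigma$ containing $T(X)$.

Suppose that every boundary class of $X$ contains a $\Sigma$-cycle or the inverse of one. All positive powers of a $\Sigma$-cycle are allowed, so it cannot be parabolic at a point of $\cH_\Sigma$. Hence $T(X)=\bT(X)\cap\cH_\Sigma$. This set is open and closed in $\cH_\Sigma$, and so equals $H$.

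Suppose instead that the boundary class of some $w$ contains neither. Take $A\in\bT(X)\subset\overline H$ whose only cusp is $w$. If a $\Sigma$-cycle were conjugate to a non-zero power of $w$, then the cyclically reduced form of $w$ or of $w^{-1}$ would be a positive cyclic word with the same transitions, and thus a $\Sigma$-cycle. This excludes alternative (i) of Theorem \ref{thm:ABY}. Alternative (ii) was excluded in the proof of Lemma \ref{lem:pinch}, by an argument which only uses $A\in\cD$. Therefore $A\in H\setminus\cG$.

The last assertion follows from Lemma \ref{lem:stable}.
\end{proof}

\begin{example}
Take two letters $a,b$, and forbid only the repetition $bb$. The Schottky components $(a,\,a^nb\mid a^{n+1}b)$ with $n\ge1$ are still components of $\cH_\Sigma$. The basic component $(a,\,b\mid ab)$ is not, because $b$ is not a $\Sigma$-cycle. It becomes part of a larger component, which contains pairs generating non-discrete groups.
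\end{example}

\begin{remark}
Our results decide when \emph{all} the tuples of a component lie in $\cG$. A component with $q<r_1+\dots+r_N$ may still contain \emph{some} such tuples, namely the sets $T(X)$ for certain non-directed surfaces $X$. We do not determine which components do.
\end{remark}

\end{document}
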